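\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reg}{{\rm{reg}}}
\newcommand{\proj}{{\rm{proj}}}
\newcommand{\Eu}{{\rm{Eu}}}
\newcommand{\Hom}{{\rm{Hom}}}
\newcommand{\re}{\mathop{\rm{Re}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bv}{{\bf{v}}}
\newcommand{\hY}{{\widehat Y}}

\begin{document}

\title[Global Euler obstruction as a Chern number]
{Global Euler obstruction as a Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset \bC^N$ be a closed algebraic set of pure dimension. We give a short proof of the Seade--Tib\u ar--Verjovsky formula for the global Euler obstruction $\Eu(Y)$. One explicit section shows that $\Eu(Y)$ is the top Chern number of the Nash bundle twisted by $\cO(1)$. The terms in the expansion of this number are, up to sign, the global polar invariants.
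\end{abstract}

\maketitle

\section{Introduction}\label{intro}

MacPherson's local Euler obstruction \cite{MP} measures the failure of a radial vector field on a singular germ to extend without zeros over the Nash blow-up. Seade, Tib\u ar and Verjovsky \cite{STV} replaced the small sphere by a large one and so attached an integer $\Eu(Y)$ to every closed algebraic set $Y\subset\bC^N$ of pure dimension $d$. Their main theorem is the formula
\begin{equation}\label{eq:main}
\Eu(Y)=\sum_{i=0}^{d}(-1)^{d-i}\alpha_Y^{(i+1)},
\end{equation}
in which $\alpha_Y^{(i+1)}$ counts the Morse points of a general linear function on a general codimension $i$ affine slice of $Y_\reg$, and $\alpha_Y^{(d+1)}=\deg Y$. It is the affine counterpart of the local formula of L\^e and Teissier \cite{LT}.

We prove (\ref{eq:main}) by computing both sides on one compact space. Let $\hY$ be the closure of the Nash blow-up of $Y$ in $\bP^N\times G(d,N)$, let $T$ be the tautological bundle on it, and let $h=c_1(\cO(1))$ be the hyperplane class. We show that
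\begin{equation}\label{eq:eu}
\Eu(Y)=\int_{\hY}c_d(T\otimes\cO(1)),
\end{equation}
\begin{equation}\label{eq:alpha}
\alpha_Y^{(i+1)}=(-1)^{d-i}\int_{\hY}h^i\,c_{d-i}(T)\qquad (0\le i\le d).
\end{equation}
Formula (\ref{eq:main}) is then the expansion of the top Chern class of a twisted bundle. The reason for (\ref{eq:eu}) is that the tangential part of the position vector extends to a section of $T\otimes \cO(1)$ with no zeros at infinity. The reason for (\ref{eq:alpha}) is that a general hyperplane slice splits a trivial line bundle off $T$.

The proof in \cite{STV} constructs a stratified vector field along a Lefschetz pencil, by the technique of \cite{BLS,BMPS}. Sch\"urmann and Tib\u ar \cite{ST} obtain (\ref{eq:main}) from an index formula for constructible functions, using stratified Morse theory and the characteristic cycle of the local Euler obstruction; see also \cite[Theorem 3.10]{MRW}. Maxim, Rodriguez, Wang and Wu \cite{MRWW} recover it from a microlocal formula for Chern--MacPherson classes in logarithmic cotangent bundles. These last approaches reach $\Eu(Y)$ through its expression as a weighted Euler characteristic, which comes from Dubson's index theorem \cite{Du}. The argument below starts from the definition of $\Eu(Y)$ as an obstruction and needs none of these tools. Its ingredients are the derivative of an arc, Sard's theorem, two dimension counts and the formal properties of Chern classes. A stratification appears only in the definition of $\Eu(Y)$.

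Several of the ideas have older local or projective forms. Lemma \ref{l:whitney} is the version at infinity of Whitney's lemma on secants and tangents \cite{Wh}. The use of the projected position vector to turn an obstruction into a Chern number is modelled on the formula of Gonz\'alez-Sprinberg and Verdier for the local Euler obstruction \cite{GS}. Polar loci were related to Chern classes on the Nash blow-up by Piene \cite{Pi} and by L\^e and Teissier \cite{LT}. The closest global results are those of \cite{MRWW}, from which (\ref{eq:eu}) and (\ref{eq:alpha}) can also be extracted, as explained in \S\ref{s:remarks}. The contribution of this note is the direct proof.

\section{Global Euler obstruction}\label{s:euler}

Varieties are reduced and may be reducible. For a projective variety $X$ of pure dimension, $\int_X$ denotes evaluation on the fundamental class $[X]$. We use the following textbook facts about a complex vector bundle $E$ of rank $n$; see \cite{St,MS} and \cite[Chapters 2, 3, 14, 19]{Fu}.
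\begin{enumerate}
\item[(C1)] Suppose that the base is a compact polyhedron $K$ and that $s$ is a nowhere zero section over a subpolyhedron $A$. The obstruction class $o(s)\in H^{2n}(K,A)$ is the pull-back of the Thom class by any continuous extension of $s$ to $K$. It is natural under restriction, it is invariant under homotopies of nowhere zero sections over $A$, and its image in $H^{2n}(K)$ is $c_n(E)$.
\item[(C2)] Suppose that the base is a projective variety $X$ of pure dimension $n$. If an algebraic section vanishes only at smooth points of $X$, and transversally, then it has $\int_X c_n(E)$ zeros.
\item[(C3)] The total Chern class is multiplicative in exact sequences, $c_n(E^*)=(-1)^nc_n(E)$, and $c_n(E\otimes L)=\sum_{i=0}^n c_1(L)^i c_{n-i}(E)$ for a line bundle $L$. If an algebraic section of $L$ vanishes identically on no component of the projective variety $X$, then its divisor represents $c_1(L)\cap[X]$.
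\end{enumerate}

Fix a closed algebraic set $Y\subset\bC^N$ of pure dimension $d$. We write points of $\bP^N$ as $[z_0:z]$ with $z\in\bC^N$, and identify $x\in\bC^N$ with $[1:x]$. Let $G(d,N)$ be the Grassmannian of $d$-dimensional linear subspaces of $\bC^N$, and put
\[
\hY:=\overline{\{(x,T_xY)\mid x\in Y_\reg\}}\ \subset\ \bP^N\times G(d,N).
\]
This projective variety contains $Y_\reg$ as a dense Zariski open subset. Let $\pi:\hY\to\bP^N$ be the projection, and let $T\subset\hY\times\bC^N$ be the bundle with fibre $P$ at $(p,P)$. Then $\pi^{-1}(\bC^N)$ is the Nash blow-up of $Y$, and $T$ restricts on it to the Nash bundle. We omit $\pi^*$ from the notation for $\cO(\pm1)$ and $h$.

Let $B_R$ be the closed ball $\|x\|\le R$ and $S_R$ its boundary. For $R$ large, let $\bv$ be a radial-at-infinity vector field in the sense of \cite{STV}. Thus $\bv$ is continuous on $Y\cap\{\|x\|\ge R\}$, is tangent to the strata of a Whitney stratification, and points outwards:
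\begin{equation}\label{eq:out}
\re\langle \bv(x),x\rangle>0 ,
\end{equation}
where $\langle\ ,\ \rangle$ is the standard Hermitian product. By Whitney's condition (a), $\bv(x)\in P$ whenever $(x,P)\in\hY$ and $\|x\|\ge R$. Hence $\tilde\bv(x,P):=\bv(x)$ is a nowhere zero section of $T$ over these points.

\begin{definition}[\cite{STV}]\label{d:euler}
Put $K=\pi^{-1}(B_R)$ and $A=\pi^{-1}(S_R)$. The {\em global Euler obstruction} $\Eu(Y)$ is the value of $o(\tilde\bv_{|A})\in H^{2d}(K,A)$ on the fundamental class $[K,A]$.
\end{definition}

\subsection{$\Eu(Y)$ as a Chern number}\label{ss:chern}
At infinity, the direction of the position vector becomes tangent to $Y$.

\begin{lemma}\label{l:whitney}
If $([0:a],P)\in\hY$, then $a\in P$.
\end{lemma}

\begin{proof}
Take an irreducible algebraic curve in $\hY$ which passes through $([0:a],P)$ and meets $Y_\reg$, and parametrize one of its branches at this point. We get a holomorphic arc $x(u)\in Y_\reg$, for $0<|u|\ll1$, such that $x(u)\to[0:a]$ and $T_{x(u)}Y\to P$ as $u\to0$. It has a pole of some order $m\ge1$ at $u=0$, and after rescaling $a$ we have $x(u)=u^{-m}(a+O(u))$. The vector $u^{m+1}x'(u)$ lies in $T_{x(u)}Y$ and tends to $-ma$. So $a\in P$.
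\end{proof}

\begin{proposition}\label{p:chern}
$\Eu(Y)=\int_{\hY}c_d(T\otimes\cO(1))$.
\end{proposition}

\begin{proof}
The fibre of $\cO(-1)$ at $(p,P)$ is the line $p\subset\bC\times\bC^N$. Let $\proj_P$ denote the orthogonal projection of $\bC^N$ onto $P$. The linear maps
\[
\sigma(p,P):\ p\longrightarrow P,\qquad (z_0,z)\longmapsto\proj_P(z),
\]
form a continuous section $\sigma$ of $\Hom(\cO(-1),T)=T\otimes\cO(1)$ over all of $\hY$. At a point $([0:a],P)$ it sends $(0,a)$ to $a$, by Lemma \ref{l:whitney}. So $\sigma$ has no zeros at infinity.

Over $\bC^N$, the frame $(1,x)$ of $\cO(-1)$ identifies $T\otimes\cO(1)$ with $T$, and then $\sigma(x,P)=\proj_P(x)$. For $\|x\|\ge R$ we have $\bv(x)\in P$, so (\ref{eq:out}) gives
\[
\re\langle\tilde\bv,\sigma\rangle=\re\langle\bv(x),x\rangle>0 .
\]
Hence the segment from $\tilde\bv$ to $\sigma$ avoids zero at these points. It follows that $o(\tilde\bv_{|A})=o(\sigma_{|A})$, and that $\sigma$ has no zeros on the compact set $C:=\hY\setminus\pi^{-1}(\{\|x\|<R\})$.

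The semi-algebraic sets $K$ and $C$ are subpolyhedra of $\hY$, with $K\cup C=\hY$ and $K\cap C=A$. By (C1), the class $o(\sigma_{|C})\in H^{2d}(\hY,C)$ restricts to $o(\sigma_{|A})$ on $(K,A)$ and to $c_d(T\otimes\cO(1))$ on $\hY$. The fundamental classes $[K,A]$ and $[\hY]$ have the same image in $H_{2d}(\hY,C)$. Evaluating $o(\sigma_{|C})$ on this image gives the two sides of the formula.
\end{proof}

\section{Affine slices and Main Theorem}\label{s:main}

We recall the global polar invariants of \cite[\S3.1]{STV}. Starting from $U_0:=Y_\reg$, choose in turn a general linear form $l_1$ on $\bC^N$, a general value $t_1\in\bC$, a general linear form $l_2$, and so on, and put
\[
U_i:=U_{i-1}\cap\{l_i=t_i\}\qquad(1\le i\le d).
\]
Here {\em general} means outside a proper algebraic subset, which may depend on the earlier choices. The pencil $\{l_i=t\}_{t\in\bC}$ is then a Lefschetz pencil on the preceding slice in the terminology of \cite{STV}, since such pencils are those defined by a dense Zariski open set of linear forms.

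\begin{definition}\label{d:polar}
For $0\le i<d$, the {\em global polar invariant} $\alpha_Y^{(i+1)}$ is the number of Morse points of $l_{i+1}$ on $U_i$. The last invariant is $\alpha_Y^{(d+1)}:=\deg Y$.
\end{definition}

We do not need to know in advance that these numbers are independent of the general choices, as this follows from (\ref{eq:alpha}).

\begin{theorem}[{Seade--Tib\u ar--Verjovsky \cite[Theorem 3.4]{STV}}]\label{t:main}
For every closed algebraic set $Y\subset\bC^N$ of pure dimension $d$,
\[
\Eu(Y)=\sum_{i=1}^{d+1}(-1)^{d-i+1}\alpha_Y^{(i)} .
\]
\end{theorem}

No condition is imposed on the singularities of $Y$ or on its position with respect to the hyperplane at infinity.

\section{Proof of the Main Theorem}\label{s:proof}

All the slicing will take place inside $\hY$. Let $U\subset\bC^N$ be a smooth, locally closed subvariety of pure dimension $n$. By a {\em completion} $(X,T)$ of $U$ we mean a projective variety $X$ containing $U$ as a dense Zariski open subset, together with a morphism $\pi:X\to\bP^N$ extending the inclusion of $U$ and an algebraic subbundle $T\subset X\times\bC^N$ extending the tangent bundle of $U$. For example, $(\hY,T)$ is a completion of $Y_\reg$.

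\begin{lemma}\label{l:slice}
Let $(X,T)$ be a completion of $U$, with $n\ge1$, and let $l$ be a general linear form on $\bC^N$.
\begin{enumerate}
\item[(a)] The critical points of $l_{|U}$ are Morse points, and their number is $(-1)^n\int_Xc_n(T)$.
\item[(b)] For all but finitely many $t\in\bC$, the slice $U'=U\cap\{l=t\}$ is smooth of pure dimension $n-1$. It has a completion $(X',T')$, with $X'\subset X$ and with $\pi_{|X'}$ as its map to $\bP^N$, such that
\[
[X']=h\cap[X]\qquad\mbox{and}\qquad c(T')=c(T)_{|X'} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=X\setminus U$, so that $\dim Z\le n-1$.

(a) Restricting a linear form $l$ to the fibres of $T$ gives a section $s_l$ of $T^*$. On $U$ it is the differential of $l_{|U}$. The map $l\mapsto s_l(q)$ is onto $T_q^*$ for each $q\in X$, so
\[
E:=\{(q,l)\in X\times(\bC^N)^*\mid s_l(q)=0\}
\]
is a vector bundle of rank $N-n$ over $X$. Since $\dim E_{|Z}\le N-1$, a general $l$ lies outside the image of $E_{|Z}$ in $(\bC^N)^*$. Thus $s_l$ has no zeros on $Z$.

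By the algebraic Sard theorem, a general $l$ is also a regular value of the projection of the smooth variety $E_{|U}$ to $(\bC^N)^*$. Because $l\mapsto s_l(q)$ is onto, this says exactly that $s_l$ is transversal to the zero section over $U$, that is, the critical points of $l_{|U}$ are Morse points. By (C2), their number is $\int_Xc_n(T^*)=(-1)^n\int_Xc_n(T)$.

(b) Pick one point in each irreducible component of $Z$, and let $F\subset\bP^N$ be the finite set of their images under $\pi$. A general $l$ satisfies $l(a)\ne0$ for every $[0:a]\in F$. Then, for all but finitely many $t$, the projective hyperplane $H=\{l(z)=tz_0\}$ misses $F$ and $t$ is not a critical value of $l_{|U}$. Fix such a $t$ and put $X'=\pi^{-1}(H)$.

On $U$, the section $l(z)-tz_0$ of $\cO(1)$ vanishes transversally along $U'$. In particular it vanishes identically on no component of $X$, so $X'$ has pure dimension $n-1$. By the choice of $F$, no component of $Z$ lies in $X'$, so $\dim(X'\cap Z)\le n-2$. Hence $U'$ is dense in $X'$, and every component of $X'$ has multiplicity one in the divisor of $l(z)-tz_0$. By (C3), $[X']=h\cap[X]$.

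The zeros of $s_l$ are the critical points of $l_{|U}$, and none of them lies on $X'$. So $l$ is nonzero on every fibre of $T_{|X'}$, and there is an exact sequence of vector bundles
\[
0\longrightarrow T'\longrightarrow T_{|X'}\stackrel{l}{\longrightarrow}\cO_{X'}\longrightarrow0 .
\]
The kernel $T'$ extends the tangent bundle of $U'$, and $c(T')=c(T)_{|X'}$.
\end{proof}

We can now prove Theorem \ref{t:main}. Starting from $(\hY,T)$, repeated use of Lemma \ref{l:slice}(b) gives completions $(X_i,T_i)$ of the slices $U_i$ such that
\[
X_i\subset\hY,\qquad [X_i]=h^i\cap[\hY],\qquad c(T_i)=c(T)_{|X_i}.
\]
For $0\le i<d$, Lemma \ref{l:slice}(a) yields
\[
\alpha_Y^{(i+1)}=(-1)^{d-i}\int_{X_i}c_{d-i}(T_i)=(-1)^{d-i}\int_{\hY}h^i\,c_{d-i}(T).
\]
For $i=d$ we have $\int_{\hY}h^d=\deg Y$, because $\pi$ is birational onto the projective closure of $Y$. This proves (\ref{eq:alpha}). Finally, by Proposition \ref{p:chern} and (C3),
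\[
\Eu(Y)=\int_{\hY}c_d(T\otimes\cO(1))=\sum_{i=0}^d\int_{\hY}h^i\,c_{d-i}(T)=\sum_{i=0}^d(-1)^{d-i}\alpha_Y^{(i+1)} .
\]
This is the assertion of Theorem \ref{t:main}.\qed

\section{Further remarks}\label{s:remarks}

The Lefschetz type formula on which the proof in \cite{STV} rests,
\[
\Eu(Y)=\Eu(Y\cap\{l_1=t_1\})+(-1)^d\alpha_Y^{(1)}\qquad(d\ge1),
\]
is here a consequence of the theorem. Indeed, a completion of $U$ is also a completion of every dense Zariski open subset of $U$. By Lemma \ref{l:slice}, the numbers of Morse points on general slices are therefore unchanged when $U$ is replaced by such a subset. The slice $Y'=Y\cap\{l_1=t_1\}$ equals $\pi(X_1)\cap\bC^N$, so $U_1$ is open and dense in $Y'_\reg$. Hence $\alpha_{Y'}^{(i)}=\alpha_Y^{(i+1)}$, and it remains to subtract (\ref{eq:main}) for $Y'$ from (\ref{eq:main}) for $Y$.

As an illustration, let $Y$ be the cuspidal cubic parametrized by $u\mapsto(u^2,u^3)$, which is singular at the origin and tangent to the line at infinity. Its tangent direction is $[2:3u]$, so $\hY\simeq\bP^1$ and $\int_{\hY}c_1(T)=-1$, while $\int_{\hY}h=3$. Thus $\alpha_Y^{(1)}=1$, $\alpha_Y^{(2)}=3$ and $\Eu(Y)=2$.

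When the projective closure $\bar Y$ is smooth and transversal to the hyperplane at infinity, $\hY=\bar Y$ and $T\otimes\cO(1)$ is the bundle of vector fields tangent to the divisor at infinity. Proposition \ref{p:chern} is then the logarithmic Gauss--Bonnet formula for $\chi(Y)$. The corresponding twist of the logarithmic cotangent bundle of $\bP^N$ is used in \cite[\S4]{MRWW}.

In that paper, the central invariants are the bidegrees $b_i$ of the closure of the affine conormal variety of $Y$ in $\bP^N\times\bP^N$. For $X=\hY$, the projective completion of the bundle $E$ of Lemma \ref{l:slice} maps birationally onto this closure. It is the zero scheme in $\hY\times\bP^N$ of the natural section of $T^*\boxtimes\cO(1)$, whence $b_i=\int_{\hY}h^ic_{d-i}(T^*)$. So (\ref{eq:alpha}) is equivalent to the equality of bidegrees and sectional degrees in \cite[Theorem 1.4]{MRWW}. Likewise, (\ref{eq:eu}) follows by setting $t=-1$ in \cite[Theorem 1.1]{MRWW} and applying Dubson's theorem. Neither result was used above.

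\end{document}
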